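\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\title[A criterion for equidistribution]{Random products of birational maps: a necessary and sufficient condition for equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the normalized pullbacks of all positive closed currents by a random product of plane Cremona maps converge to a limit that charges no curve and depends on the itinerary. For a walk with finite symmetric support, this happens exactly when the group is non-elementary and is not conjugate to a group of automorphisms of an affine surface. The convergence is then exponentially fast, uniformly in the current.
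\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu$ be a probability measure on $\Bir(\PP_{\mathbb C})$ carried by a countable set. Write $\Sigma_\mu$ for its set of atoms and $\Gamma_\mu$ for the semigroup they generate. Given a sequence $\omega=(f_n)$ of independent maps with law $\mu$, put $f^n_\omega:=f_n\cdots f_1$. We ask which measures have the following two properties.
\begin{itemize}
\item[(E1)] For almost every $\omega$, there is a positive closed $(1,1)$ current $T_\omega$ on $\PP$, charging no curve, such that
$$\frac{1}{\deg (f^n_\omega)}(f^n_\omega)^*S\longrightarrow T_\omega$$
for every positive closed $(1,1)$ current $S$ of mass one.
\item[(E2)] For two independent itineraries, $T_\omega\neq T_{\omega'}$ almost surely.
\end{itemize}

Nerri\`ere \cite[Theorem 1.1]{N1} proved (E1) and (E2) when $\Sigma_\mu=\{g_1^{\pm1},\dots,g_r^{\pm1}\}$, with $r\geq2$, the $g_i$ of degree at least two, and $(g_1,\dots,g_r)$ outside a countable union of subvarieties. His proof uses that the degree is then multiplicative on reduced words and that all base points are proper. We remove the genericity assumption and identify all the exceptions. Recall that a semigroup is \textbf{non-elementary} if it contains two loxodromic elements with no common fixed point on the boundary of the hyperbolic space $\mathbb H$ on which $\Bir(\PP)$ acts.

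\begin{thm}\label{thmA}
Suppose that $\Sigma_\mu$ is finite and stable under inversion. Then \emph{(E1)} and \emph{(E2)} hold if and only if the group $\Gamma_\mu$ is non-elementary and is not birationally conjugate to a group of automorphisms of an affine surface.
\end{thm}

This comes from a more precise result, which covers semigroups and infinite supports. We say that $\Gamma_\mu$ is \textbf{of affine type} if there is a non-constant rational function $\phi$ such that the poles of all the functions $\phi\circ\gamma$, $\gamma\in\Gamma_\mu$, lie in one (possibly reducible) curve of $\PP$. A semigroup conjugate to a semigroup of regular self-maps of an affine surface is of affine type.

We attach two numbers to a birational map $f$:
$$K(f):=\sup_w\frac{A(f_*w)}{A(w)},\qquad h(f):=-\int_{\PP}\log\Jac(f)\,\kappa^2 .$$
Here $w$ ranges over divisorial valuations, $A$ is the log discrepancy over $\PP$, $\kappa$ is the Fubini--Study form of mass one, and $f^*\kappa^2=\Jac(f)\kappa^2$. Jensen's inequality gives $h\geq0$. We assume
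\begin{equation}\label{moment}
\int\log\big(\deg (f)+h(f)\big)\,d\mu(f)<\infty .
\end{equation}
This holds if $\Sigma_\mu$ is finite. By Lemma \ref{entropy}, it also holds if $\mu$ has a finite first moment for a word metric on a finitely generated group. Since $K$ is submultiplicative and $1\leq K\leq3\deg$, Kingman's theorem gives almost sure limits
$$\ell:=\lim\frac1n\log\deg (f^n_\omega),\qquad\chi:=\lim\frac1n\log K(f^n_\omega),\qquad0\leq\chi\leq\ell .$$

\begin{thm}\label{thmB}
Suppose that $\Gamma_\mu$ is non-elementary and that \eqref{moment} holds. The following are equivalent.
\begin{enumerate}
\item $\Gamma_\mu$ is not of affine type.
\item $\inf_{\gamma\in\Gamma_\mu}K(\gamma)/\deg(\gamma)=0$.
\item $\chi<\ell$.
\item Property \emph{(E1)} holds.
\end{enumerate}
In that case \emph{(E2)} holds too. Moreover, for almost every $\omega$ and every $\epsilon>0$, there is $C>0$ such that
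\begin{equation}\label{rate}
\Big|\Big\langle\frac{(f^n_\omega)^*S}{\deg (f^n_\omega)}-T_\omega,\varphi\Big\rangle\Big|\leq Ce^{-(\ell-\chi-\epsilon)n}\|\varphi\|_{C^2}
\end{equation}
for all $n\geq1$, all test forms $\varphi$ and all positive closed currents $S$ of mass one.
\end{thm}

For the generic walks of \cite[Theorem 1.1]{N1}, Lemma \ref{height} gives $\chi=0$, so the error is at most $\deg(f^n_\omega)^{-1+o(1)}$. Condition (2) can be verified on the powers of a single element, whatever the other generators are. It holds, for instance, if $\Gamma_\mu$ contains a loxodromic map conjugate to an automorphism of a projective surface. It also lets us replace countably many genericity conditions by finitely many.

\begin{cor}\label{corC}
For $d,d'\geq2$, there is a dense Zariski open set $V\subset\Bir_{d}(\PP)\times\Bir_{d'}(\PP)$ such that \emph{(E1)}, \emph{(E2)} and \eqref{rate} hold whenever $\mu$ satisfies \eqref{moment} and $\Gamma_\mu\times\Gamma_\mu$ meets $V$.
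\end{cor}

For semigroups of affine type, restricting to smooth currents does not restore convergence.

\begin{prop}\label{propD}
There is a non-elementary walk with two generators in $\mathrm{Aut}(\mathbb A^2_{\mathbb C})$ for which $\deg(f^n_\omega)^{-1}(f^n_\omega)^*\kappa$ almost surely diverges.
\end{prop}

We do not know whether \eqref{moment} is needed for the equivalence of (1) and (4).

\subsection{Related results: random dynamics}
For automorphisms of compact surfaces, limit currents were constructed by Cantat--Dujardin \cite{CD} and, on K3 surfaces, by Filip--Tosatti \cite{FT}. Nerri\`ere \cite{N2} constructed Green functions for purely loxodromic groups of polynomial automorphisms. The closest work is \cite{N1}, whose framework we use. Besides the theorem quoted above, it allows one extra generator whose iterates have base points of bounded order, the others being generic. Convergence at the level of classes is due to Maher and Tiozzo \cite{MT}.

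\subsection{Related results: deterministic dynamics}
For one algebraically stable birational map, Favre and Guedj \cite{FG} described the currents that equidistribute by means of Lelong numbers on an exceptional set. The idea of comparing the multiplicities of the Jacobian with the degree, and of deducing volume estimates, comes from this line of work; see \cite{FJ1,Gu,Pa}. Our exponent $\chi$ is a version of it that takes all models into account. Currents on all models were used by Diller and Roeder \cite{DR} for toric maps with no stable model. Favre--Jonsson \cite{FJ2} and Abboud \cite{Ab} attach an eigenvaluation to an endomorphism of an affine surface. We go in the opposite direction, from a valuation to the affine structure.

\subsection{Ingredients of the proof}
The number $h(f)$ is the relative entropy of the image of the volume under $f$, and it bounds the $L^1$ norm of pullbacks of potentials. We show that $h(f^n_\omega)\leq e^{\chi n+o(n)}$. If $\chi<\ell$, a telescoping series then gives \eqref{rate}.

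The main point is that $\chi=\ell$ forces affine type. We construct an equivariant valuation expanded at rate $\chi$, and a nested sequence of points at which it is centered. The limit class of the \emph{past} of the walk assigns a weight to every prime divisor. When $\chi=\ell$, a monotone quantity built from these weights must be constant, which makes the weights vanish above our points. This persists when the past is resampled. Two different futures then give a big divisor all of whose components have weight zero, and its sections provide the function $\phi$.

\subsection{Organization of the paper}
Sections \ref{s2} and \ref{s3} contain preliminaries on valuations and on the random walk. Section \ref{s4} treats the case $\chi=\ell$, and Section \ref{s5} builds the affine surface when $\Gamma_\mu$ is a group. The four statements above are proved in Section \ref{s6}.

\section{Currents and valuations}\label{s2}

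\subsection{Models, currents and classes}
We refer to \cite[Section 2]{N1} and \cite{Ca,La} for this material. A \textbf{model} is a smooth projective surface with a birational map to $\PP$, which need not be a morphism. A \textbf{Weil current} is a family $T=(T_Y)$ of differences of positive closed $(1,1)$ currents on the models, compatible with pushforward by birational morphisms. It is \textbf{Cartier} if it comes by pullback from one model. A \textbf{b-divisor} is a Cartier current defined by a divisor. The group $\Bir(\PP)$ acts functorially on these objects and on their classes, with $f_*=(f^{-1})^*$.

We identify a closed point $p$ of a model with its local ring $(\mathcal O_p,\mathfrak m_p)$, a subring of $\mathbb C(\PP)$, so that $\Bir(\PP)$ acts on points. We write $p\leq q$ if $q$ is equal or infinitely near to $p$. Blowing up $p$ gives a b-divisor $E_p$, of class $e_p$. Let $\cB$ be the set of points of $\PP$ and of points infinitely near to them. A Cartier current $T$ satisfies the push-pull formula
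\begin{equation}\label{pushpull}
T=T_{\PP}-\sum_{p\in\cB}\langle[T],e_p\rangle E_p ,
\end{equation}
where $T_{\PP}$ is viewed as a Cartier current.

The class $L$ of a line and the classes $e_p$, $p\in\cB$, form a Hilbert basis of the Picard--Manin space, whose norm is given by $\|\alpha\|^2=2\langle\alpha,L\rangle^2-\alpha^2$. If $f$ has degree $d$, then $f^*L=dL-\sum m_pe_p$ is nef, and Noether's equalities read
\begin{equation}\label{noether}
\sum m_p=3d-3,\qquad\sum m_p^2=d^2-1 .
\end{equation}
The \textbf{base points} of $f$ are the $p\in\cB$ with $m_p\geq1$. They are exactly the $p\in\cB$ with $f(p)\notin\cB$.

\subsection{Log discrepancy}
Valuations are real valued and trivial on constants, and $f_*v(\phi):=v(\phi\circ f)$. For a b-divisor $D$, we let $v(D)$ be the value of a local equation of $D$ at the center of $v$. Thus $v(E_p)=\min_{\mathfrak m_p}v>0$ if $v$ is centered at $p$, and $v(E_p)=0$ otherwise.

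A \textbf{prime} is the valuation $w=\ord_C$ of an irreducible curve $C$ in a model; we often identify $w$ with $C$. The exceptional curve of $p$ gives the prime $\ord_p$. A prime is centered at finitely many points of $\cB$, and its log discrepancy is
$$A(w)=1+\sum_{p\in\cB}w(E_p).$$

\begin{lem}\label{izumi}
If a prime $w$ is centered at $p$ and $0\neq\phi\in\mathcal O_p$, then $w(\phi)\leq\ord_p(\phi)\sum_{q\geq p}w(E_q)$. If $D$ is an effective $\mathbb R$-divisor on $\PP$, then $w(D)\leq A(w)\deg D$ for every prime $w$.
\end{lem}

\begin{proof}
Blow up the centers of $w$ until it becomes a curve. The total transform of a divisor is its strict transform plus $\sum\mathrm{mult}_q\cdot E_q$, and the multiplicities of strict transforms do not increase along the way.
\end{proof}

Let $f$ have degree $d$, and consider the divisor of its Jacobian,
$$J_f:=\sum_{q\in\mathrm{base}(f^{-1})}f^*E_q-\sum_{p\in\mathrm{base}(f)}E_p .$$
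Since $f$ maps $\cB\setminus\mathrm{base}(f)$ onto $\cB\setminus\mathrm{base}(f^{-1})$, every valuation satisfies
\begin{equation}\label{jacobian}
\sum_{p\in\cB}f_*v(E_p)=\sum_{p\in\cB}v(E_p)+v(J_f).
\end{equation}
In particular $A(f_*w)=A(w)+w(J_f)$. The class of $J_f$ is $3f^*L-3L$. By \eqref{pushpull}, $J_f$ is at most its realization on $\PP$, which is effective of degree $3d-3$. Hence $1\leq K(f)\leq3d$.

Take a resolution $Y$ of $f$ on which the curves $C_i$ contracted by one of the two projections have simple normal crossings. If $a\geq0$ is the log discrepancy of $w$ for the pair $(Y,\sum C_i)$, then $A(w)=a+\sum A(C_i)w(C_i)$ and $A(f_*w)=a+\sum A(f_*C_i)w(C_i)$. Therefore
\begin{equation}\label{Kmax}
K(f)=\max\Big(1,\ \max_i\frac{A(f_*C_i)}{A(C_i)}\Big).
\end{equation}

\begin{lem}\label{height}
If every chain of base points of $f^{-1}$ has at most $r$ elements, then $K(f)\leq2^r$.
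\end{lem}

\begin{proof}
Let $q_1<\dots<q_s$ be the points of $\cB$ at which $w'=f_*w$ is centered, and set $t_i=1+\sum_{j>i}w'(E_{q_j})$. Then $t_0=A(w')$. Also $t_r\leq A(w)$, because $f^{-1}(q_j)\in\cB$ for $j>r$. We have $w'(E_{q_s})=1$, and $w'(E_{q_i})\leq t_i$ for $i<s$ by Lemma \ref{izumi} at $q_{i+1}$. So $t_{i-1}\leq2t_i$ for all $i$.
\end{proof}

\subsection{An obstruction to equidistribution}

\begin{lem}\label{obstruction}
Let $D$ be an effective b-divisor with $D^2>0$. Suppose that the divisors $(\gamma^*D)_{\PP}$, $\gamma\in\Gamma_\mu$, are all supported on one curve $B$. Then \emph{(E1)} fails and $\inf_{\Gamma_\mu}K/\deg>0$. Such a $D$ exists if $\Gamma_\mu$ is non-elementary and of affine type.
\end{lem}

\begin{proof}
For small $c>0$, the class $[D]-cL$ lies in the positive cone. So $(\gamma^*D)_{\PP}$ has degree $\langle[D],\gamma_*L\rangle\geq c\deg\gamma$. Choose an effective divisor $G$ on $\PP$ with $G\geq D$ as b-divisors. For each $\gamma$, some component $C$ of $B$ satisfies
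$$c'\deg\gamma\leq\ord_C(\gamma^*G)\leq K(\gamma)\deg G,$$
where $c'=c/\deg B$ and the upper bound is Lemma \ref{izumi}. This bounds $K/\deg$ from below, and shows that every limit of normalized pullbacks of $G$ charges $B$.

If $\Gamma_\mu$ is of affine type, let $P$ be the polar b-divisor of $\phi$. Its class is nef, isotropic and non-zero. If $\Gamma_\mu$ is non-elementary, some $\gamma_0\in\Gamma_\mu$ does not preserve the line spanned by $[P]$, and $D=P+\gamma_0^*P$ works.
\end{proof}

\section{Random walk on the Picard--Manin space}\label{s3}

From here to Section \ref{s6.3}, $\Gamma_\mu$ is non-elementary and \eqref{moment} holds. We use two-sided sequences: $\Omega=\Sigma_\mu^{\mathbb Z}$, with the measure $\mathbf P=\mu^{\mathbb Z}$ and the shift $\sigma$. For $n\geq0$, put $F_n=f^n_\omega$ and $F_{-n}=(f_0f_{-1}\cdots f_{-n+1})^{-1}$. For $n\in\mathbb Z$, put
$$d_n=\deg F_n,\qquad\theta_n=d_n^{-1}F_n^*L .$$
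A countably supported non-elementary walk on a Gromov hyperbolic space has positive drift \cite[Theorem 1.1]{Go}, so $\ell>0$. By Borel--Cantelli, $\deg f_n=e^{o(n)}$ almost surely.

\begin{lem}\label{classes}
Almost surely, as $n\to+\infty$, the classes $\theta_n$ converge to a class $\theta^+$, and
$$\langle\theta^+,F_n^*L\rangle\leq e^{-\ell n+o(n)},\qquad\max_{0\leq k\leq n}\|F_{k*}(\theta_{n+1}-\theta_n)\|\leq e^{-\ell n+o(n)} .$$
\end{lem}

\begin{proof}
Put $\delta_n=\theta_{n+1}-\theta_n$, which is orthogonal to $L$. We have $\theta_n^2=d_n^{-2}$ and $\langle\theta_n,\theta_{n+1}\rangle=\deg (f_{n+1})/(d_nd_{n+1})$. So $\|\delta_n\|^2=-\delta_n^2$ and $|\langle\delta_n,\theta_n\rangle|$ are at most $e^{-2\ell n+o(n)}$. Hence $\theta^+$ exists and $\|\theta^+-\theta_n\|\leq e^{-\ell n+o(n)}$. The first estimate follows from $2\langle\theta^+,\theta_n\rangle=\|\theta^+-\theta_n\|^2+d_n^{-2}$.

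For the second, write $\|F_{k*}\delta_n\|^2=2d_k^2\langle\delta_n,\theta_k\rangle^2-\delta_n^2$. Uniformly in $k\leq n$, we have $d_k\leq e^{\ell k+o(n)}$ and
$$|\langle\delta_n,\theta_k\rangle|\leq|\langle\delta_n,\theta_n\rangle|+\|\delta_n\|\,\|\theta_k-\theta_n\|\leq e^{-\ell(n+k)+o(n)}.\qedhere$$
\end{proof}

The reflected walk gives in the same way $\theta^-=\lim_{n\to-\infty}\theta_n$, a function of the past $(f_n)_{n\leq0}$. Both limits are nef. By \eqref{noether} they have the form
\begin{equation}\label{l1}
L-\sum_{p\in\cB}\alpha_pe_p,\qquad\alpha_p\geq0,\quad\sum\alpha_p^2=1,\quad\sum\alpha_p\leq3 .
\end{equation}
Their laws have no atoms. Indeed these laws are stationary, so the atoms of maximal mass would form a finite invariant subset of $\partial\mathbb H$. Being independent, $\theta^+$ and $\theta^-$ are almost surely distinct, so $\langle\theta^+,\theta^-\rangle>0$. Setting $b_n=\langle\theta^-,F_n^*L\rangle$, we get
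\begin{equation}\label{bn}
F_{n*}\theta^-=b_n\,\theta^-\circ\sigma^n\quad(n\in\mathbb Z),\qquad b_n=e^{\ell n+o(n)}\quad(n\to+\infty).
\end{equation}

\section{Maximal growth of log discrepancies}\label{s4}

\begin{thm}\label{rigidity}
If $\chi=\ell$, then $\Gamma_\mu$ is of affine type.
\end{thm}

Choose a countable algebraically closed field $\mathbf k\subset\mathbb C$ over which all elements of $\Gamma_\mu$ are defined. In this section and the next, we work over $\mathbf k$. There are then countably many points, primes and rational functions. By \eqref{Kmax}, this does not change $K$.

\subsection{Weights}
The \textbf{weight} of a prime $w$ for a nef class $\theta$ is
$$\mathrm{wt}_\theta(w):=\inf_Y\langle\theta,[C_Y]\rangle\geq0,$$
where $Y$ ranges over the models on which $w$ is a curve $C_Y$. The number $\langle\theta,[C_Y]\rangle$ does not increase when $Y$ is blown up. Weights are homogeneous in $\theta$, and $\mathrm{wt}_{f_*\theta}(f_*w)=\mathrm{wt}_\theta(w)$. Decomposing an effective b-divisor $D$ on higher and higher models gives
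\begin{equation}\label{weights}
\sum_w\mathrm{wt}_\theta(w)\,w(D)\leq\langle\theta,[D]\rangle .
\end{equation}
Let $\cN$ be the (non-random) set of primes $w$ such that $\mathrm{wt}_{\theta^-}(w)=0$ almost surely.

\begin{lem}\label{null}
We have $\gamma_*^{-1}\cN\subset\cN$ for all $\gamma\in\Gamma_\mu$. Each model has only finitely many curves in $\cN$.
\end{lem}

\begin{proof}
The class $f_{1*}\theta^-$ is proportional to $\theta^-\circ\sigma$, and $f_1$ is independent of $\theta^-$. So for $w\in\cN$ and $f\in\Sigma_\mu$, almost surely $\mathrm{wt}_{\theta^-}(f_*^{-1}w)=\mathrm{wt}_{f_*\theta^-}(w)=0$.

It suffices to prove the second claim for $\PP$. Pick two distinct values of $\theta^-$ for which all elements of $\cN$ have weight zero, and write their average as $L-\sum\alpha_pe_p$. By \eqref{l1}, $\sum\alpha_p\leq3$ and $\sum\alpha_p^2<(1-\epsilon)^2$ for some $\epsilon\in(0,1)$. Let $Y$ be obtained by blowing up a finite set $P\subset\cB$ such that $\sum_{p\notin P}\alpha_p<\epsilon$. The class $\beta=(1-\epsilon)L-\sum_{p\in P}\alpha_pe_p$ has positive square and positive degree, so it contains an effective $\mathbb R$-divisor on $Y$. A plane curve $C\in\cN$ satisfies $\deg C=\sum\alpha_p\mathrm{mult}_p(C)$, whence
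$$\langle\beta,[C_Y]\rangle=-\epsilon\deg C+\sum_{p\notin P}\alpha_p\mathrm{mult}_p(C)<0 .$$
So $C_Y$ is a component of that divisor.
\end{proof}

\subsection{An equivariant valuation}
Assume from now on that $\chi=\ell$. Let $\cV$ be the closure of the set of valuations $w/A(w)$, with $w$ prime, for pointwise convergence on $\mathbf k(\PP)^\times$. By Lemma \ref{izumi}, it is a compact metrizable space of valuations. For every b-divisor $D$, the function $v\mapsto v(D)$ is continuous. Indeed, by linearity we may assume that $D$ is base point free on some model, and then $v(D)=-\min v(\phi_i)$ for a basis $(\phi_i)$ of $H^0(D)$. It follows that $\sum_{p\in\cB}v(E_p)\leq1$ on $\cV$.

Put $c(f,v)=1+v(J_f)$ and $f\cdot v=f_*v/c(f,v)$. For $v=w/A(w)$, we have $c(f,v)=A(f_*w)/A(w)$. By density, we get an action on $\cV$ by homeomorphisms and a continuous multiplicative cocycle $c$, with
$$\max_{\cV}c(f,\cdot)=K(f),\qquad|\log c(f,\cdot)|\leq\log(3\deg f).$$
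On $\Omega\times\cV$, define $\tau(\omega,v)=(\sigma\omega,f_1\cdot v)$ and $a_n=c(F_n,v)$ for $n\in\mathbb Z$.

\begin{lem}\label{measure}
There is an ergodic $\tau$-invariant probability measure $\widehat{\mathbf P}$, with first marginal $\mathbf P$, such that almost surely $\frac1n\log a_n\to\ell$ as $n\to\pm\infty$.
\end{lem}

\begin{proof}
The probability measures with first marginal $\mathbf P$ form a compact set. The integral of $\log a_1$ is continuous on this set, as $\log a_1$ is continuous and dominated by an integrable function of $\omega$. Choose $v_n\in\cV$, depending only on $F_n$, with $c(F_n,v_n)=K(F_n)$, and let $\rho_n$ be the law of $(\omega,v_n)$. The integral of $\log a_1$ for $\frac1n\sum_{j=0}^{n-1}\tau^j_*\rho_n$ is $\frac1n\mathbf E\log K(F_n)$. So any limit of these measures is invariant, with integral $\chi$. Almost all its ergodic components have marginal $\mathbf P$, and their integrals are at most $\chi$ because $a_n\leq K(F_n)$. One of them thus has integral $\chi=\ell$. Apply Birkhoff's theorem to $\tau^{\pm1}$.
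\end{proof}

\subsection{Nested points}
The following statements concern $\widehat{\mathbf P}$-almost every $(\omega,v)$. Let $\cC_n$ be the set of points of $F_n^{-1}(\cB)$ at which $v$ is centered. It is totally ordered. For $p\in\cC_n$, put
$$M(p)=\sum_{q\geq p}v(E_q),$$
which does not depend on $n$.

\begin{lem}\label{chain}
For every $n\in\mathbb Z$, the following hold.
\begin{enumerate}
\item The set $\cC_n$ is infinite, and $\sum_{p\in\cC_n}v(E_p)=a_n$.
\item If $p\in\cC_n$ and $0\neq\phi\in\mathcal O_p$, then $v(\phi)\leq M(p)\ord_p(\phi)$.
\item If $p\in\cC_n\setminus\cC_{n+1}$, then $a_n\leq3\deg(f_{n+1})M(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The number $a_n-\sum_{\cC_n}v(E_p)$ lies in $[0,a_n]$ because $F_n\cdot v\in\cV$, and it is independent of $n$ by \eqref{jacobian}. Since $a_n\to0$ as $n\to-\infty$, it is zero. If $\cC_n$ were finite, the center of $v$ on some model would not be a closed point. Then $v=tw$ for a prime $w$ and some $t\geq0$, and all the $a_m$ would lie in $t\mathbb Z$. This is impossible, as they are positive and accumulate at zero.

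For (2) and (3), we may assume $n=0$ by invariance.

(2) Write $v=\lim w_i/A(w_i)$. Since $v(E_p)>0$, the prime $w_i$ is centered at $p$ for large $i$. By Lemma \ref{izumi},
$$w_i(\phi)\leq\ord_p(\phi)\Big(A(w_i)-\sum_{q\in\cB,\,q<p}w_i(E_q)\Big).$$
Divide by $A(w_i)$, pass to the limit and use (1).

(3) Here $p$ is a base point of $f_1$. Write $f_1^*L=dL-\sum m_qe_q$. For $q\in\cB$ with $q<p$, the b-divisor $E_q-\ord_p(E_q)E_p$ is effective. Intersecting it with $f_1^*L$ gives $m_q\geq\ord_p(E_q)m_p\geq\ord_p(E_q)$. By (2) and \eqref{noether},
$$1-M(p)=\sum_{q\in\cB,\,q<p}v(E_q)\leq(3d-3)M(p).\qedhere$$
\end{proof}

The ratio $a_m/\deg f_{m+1}$ tends to infinity as $m\to+\infty$, whereas $M$ tends to zero along the chain $\cC_n$. By (3), the set $\bigcap_{m\geq n}\cC_m$ is therefore non-empty. Let $p_n$ be its least element. Then
\begin{equation}\label{pn}
p_{n+1}\leq p_n,\qquad F_n(p_n)=p_0\circ\tau^n\in\cB,\qquad M(p_n)\leq a_n .
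\end{equation}
A prime centered at $p_n$ is thus centered at $p_{n+1}$. Moreover $v(E_{p_n})/a_n$ is a stationary sequence of positive numbers, so by recurrence
\begin{equation}\label{unbounded}
\limsup_{n\to+\infty}v(E_{p_n})=+\infty .
\end{equation}

\subsection{The weights vanish}

\begin{prop}\label{vanish}
Almost surely, every prime centered at $p_0$ has weight zero for $\theta^-$.
\end{prop}

\begin{proof}
If a prime $w$ is centered at $p_n$, put
$$\iota_n(w)=\inf\{w(\phi)/v(\phi)\ :\ 0\neq\phi\in\mathfrak m_{p_n}\},$$
and otherwise put $\iota_n(w)=0$. In the first case,
$$\frac1{M(p_n)}\leq\iota_n(w)\leq\frac{w(E_{p_n})}{v(E_{p_n})}.$$
The lower bound follows from $w(\phi)\geq\ord_{p_n}(\phi)$ and Lemma \ref{chain}(2). For the upper bound, take $\phi$ minimizing $w$ on $\mathfrak m_{p_n}$. By \eqref{weights}, the sum
$$Q_n:=\sum_w\mathrm{wt}_{\theta^-}(w)\,\iota_n(w)$$
is finite. We must show that $Q_0=0$.

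Since $\mathfrak m_{p_{n+1}}\subset\mathfrak m_{p_n}$, both $\iota_n(w)$ and $Q_n$ are non-decreasing in $n$. For $n\leq0$, the points $p_n$ lie in $\cB$, and they leave every finite set as $n\to-\infty$ because $M(p_n)\to0$. So each $\iota_n(w)$ vanishes for $n$ close to $-\infty$. By dominated convergence,
\begin{equation}\label{Qzero}
\lim_{n\to-\infty}Q_n=0 .
\end{equation}
On the other hand, \eqref{bn} and \eqref{pn} give
$$Q_{m+n}=\frac{b_n}{a_n}\,Q_m\circ\tau^n .$$
In particular $\tau$ maps $\{Q_0>0\}$ into itself, so this set has measure $0$ or $1$. Suppose that it has measure $1$. The function $\log(Q_1/Q_0)$ is non-negative, and its Birkhoff sums are
$$\log\frac{Q_n}{Q_0}=\log\frac{b_n}{a_n}+\log\frac{Q_0\circ\tau^n}{Q_0}.$$
The first term is $o(n)$, since $a_n$ and $b_n$ have the same exponent. The second is bounded along a subsequence, by recurrence. So $\log(Q_1/Q_0)$ has integral zero, and $Q_n$ is almost surely independent of $n\in\mathbb Z$. This contradicts \eqref{Qzero}.
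\end{proof}

\begin{prop}\label{resample}
Almost surely, for every $m$, every prime centered at $p_m$ belongs to $\cN$.
\end{prop}

\begin{proof}
Let $\tilde\omega$ be obtained from $\omega$ by replacing $(f_n)_{n\leq0}$ with a new sequence of the same law, independent of $(\omega,v)$. For $p\in\cB$, let $Z_p\subset\Omega$ be the event that all primes centered at $p$ have weight zero for $\theta^-$. The sequences $\sigma^n\omega$ and $\sigma^n\tilde\omega$ both have law $\mathbf P$, and they agree at all indices greater than $-n$. Approximating $Z_p$ by events that depend on finitely many coordinates, we get
$$\mathrm{Prob}(\sigma^n\omega\in Z_p,\ \sigma^n\tilde\omega\notin Z_p)\longrightarrow0\qquad(n\to+\infty).$$
The random point $q_n=F_n(p_n)$ lies in the countable set $\cB$, and its law does not depend on $n$. By Proposition \ref{vanish}, $\sigma^n\omega\in Z_{q_n}$. It follows that $\sigma^n\tilde\omega\in Z_{q_n}$ with probability tending to $1$.

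Now $\theta^-(\sigma^n\tilde\omega)$ is proportional to $F_{n*}\theta^-(\tilde\omega)$. So the last event says that all primes centered at $p_n$ have weight zero for $\theta^-(\tilde\omega)$. For $n\geq m$, these include the primes centered at $p_m$. The latter therefore have weight zero for $\theta^-(\tilde\omega)$ almost surely. As $\theta^-(\tilde\omega)$ is independent of $(\omega,v)$, Fubini's theorem concludes.
\end{proof}

\subsection{Proof of Theorem \ref{rigidity}}
Call a point \textbf{good} if it equals $p_n$ for some $n$ and some $(\omega,v)$ satisfying all the almost sure statements above.

\begin{lem}\label{two}
There are good points $p,q$ with $\langle e_p,e_q\rangle\geq2$.
\end{lem}

\begin{proof}
Put $t_n=\langle e_{p_n},L\rangle$. Since $e_{p_n}^2=-1$, we have $|\langle e_{p_n},e_r\rangle|\leq t_n+1$ for $r\in\cB$. So \eqref{pushpull} and Lemma \ref{izumi} give $v(E_{p_n})\leq2t_n+1$. By \eqref{unbounded}, $t_n\to\infty$ along a subsequence. As $F_n(p_n)\in\cB$, the class $e_{p_n}$ is orthogonal to $\theta_n$, whence
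$$\|t_n^{-1}e_{p_n}-\theta_n\|^2=t_n^{-2}-d_n^{-2}.$$
Thus $t_n^{-1}e_{p_n}\to\theta^+$ along the subsequence. Take two samples with distinct limit classes $\theta^+$. These classes have positive intersection, so the products $\langle e_p,e_q\rangle$ are unbounded above.
\end{proof}

The effective b-divisor $D=E_p+E_q$ has positive square. By Riemann--Roch, there are $N\geq1$ and a non-constant rational function $\phi$ with $\mathrm{div}(\phi)+ND\geq0$. A prime that is negative on $\phi$ is centered at $p$ or at $q$, so it lies in $\cN$. If $\gamma\in\Gamma_\mu$ and $w(\phi\circ\gamma)<0$, then $\gamma_*w\in\cN$, and so $w\in\cN$ by Lemma \ref{null}. The poles of $\phi\circ\gamma$ in $\PP$ are thus among the finitely many plane curves of $\cN$. \qed

\section{Groups of affine type}\label{s5}

\begin{thm}\label{groups}
If $\Gamma_\mu$ is a non-elementary group of affine type, then it is birationally conjugate to a group of automorphisms of a normal affine surface.
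\end{thm}

Write $\Gamma=\Gamma_\mu$. By Lemma \ref{obstruction} we have $\chi=\ell$, so Section \ref{s4} applies. The set $\cN$ is now invariant under $\Gamma$.

\subsection{Affine surfaces}
A \textbf{region} is a set of primes of the form $\cX(D)=\{w:w(D)>0\}$, where $D\neq0$ is an effective b-divisor with connected support. On any model where $D$ is defined, this support is the union of the curves that belong to $\cX(D)$, and $\cX(D)$ consists of the primes whose center is contained in it. A region is \textbf{big} if its support carries a divisor of positive square.

\begin{lem}\label{affine}
A big region $\cX$ is the set of primes at infinity of a normal affine surface $U$. Every birational map preserving $\cX$ induces an automorphism of $U$.
\end{lem}

\begin{proof}
Let $C_i\subset Y$ be the components of the support. By Perron--Frobenius, the largest eigenvalue of $(C_i\cdot C_j)$ has an eigenvector with positive entries, and this eigenvalue is positive by assumption. So there is $G=\sum n_iC_i$ with positive integers $n_i$ and $G\cdot C_i>0$ for all $i$. An effective divisor with ample normal bundle becomes ample after a birational morphism that is an isomorphism near it \cite[Theorem III.4.2]{Ha}. We may take the image normal, and we let $U$ be the complement of $G$ in it. Then $\mathcal O(U)$ consists of the $\phi$ with $w(\phi)\geq0$ for all primes $w\notin\cX$, which gives the second claim.
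\end{proof}

\begin{lem}\label{nofixed}
A loxodromic automorphism $g$ of a normal affine surface $U$ fixes no prime at infinity.
\end{lem}

\begin{proof}
Extend scalars to $\mathbb C$. If $U$ is the torus, a fixed prime $w$ at infinity gives a non-zero vector $(w(x),w(y))$ fixed by a hyperbolic matrix, which is impossible. Otherwise, Abboud \cite[Theorems C, D and 13.19]{Ab} provides a completion of $U$, smooth at infinity, with two boundary points $x_\pm$ such that:
\begin{itemize}
\item $g^{\pm1}$ is regular at $x_\pm$, fixes it, and has vanishing Jacobian there;
\item for some $N$, the map $g^{\pm N}$ contracts the whole boundary to $x_\pm$.
\end{itemize}
In particular $x_-$ is the only indeterminacy point of $g^N$, so a fixed prime at infinity is centered at $x_+$ or $x_-$. But $g^{\pm1}$ strictly increases the log discrepancy, on this completion, of every prime centered at $x_\pm$.
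\end{proof}

\subsection{Exits}
An \textbf{exit} of a region $\cX(D)$ is a pair $(w,x)$, where $w\in\cN\setminus\cX(D)$ and $x$ is a point of the normalization of the curve $w$ lying over the support of $D$. This is read on any model where $D$ is defined and $w$ is a curve, and it does not depend on that model.

\begin{lem}\label{exits}
If $p$ is good, then $\cX(E_p)$ has at most two exits.
\end{lem}

\begin{proof}
Write $p=p_n$. The exits are the branches at $p_n$ of the curves of $\cN$ that pass through $p_n$. We claim that such a curve $w$ is centered at $p_m$ for large $m$.

Otherwise, $w$ is a curve through $p_m$ for every $m\geq n$. A function of $\mathfrak m_{p_m}$ vanishes on a branch of $w$ at $p_n$ to order at least $\ord_{p_n}(E_{p_m})$. By Lemma \ref{chain}(2),
$$\mathrm{mult}_{p_m}(w)\geq\ord_{p_n}(E_{p_m})\geq v(E_{p_m})/M(p_n),$$
which is unbounded by \eqref{unbounded}. However, $F_{m*}w\in\cN$ is a curve through the point $F_m(p_m)\in\cB$. It is either exceptional over $\PP$, hence smooth, or the strict transform of one of finitely many plane curves. So its multiplicity is bounded, and the claim follows.

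Any finite set of these curves is therefore exceptional for the sequence of blow-ups leading from some $p_m$ to $p_n$. The exceptional divisor has normal crossings, so it has at most two branches at $p_n$.
\end{proof}

\begin{lem}\label{union}
Let $\cX,\cX'\subset\cN$ be regions whose supports meet, each with at most two exits. Then $\cX\cup\cX'$ is a region with at most two exits.
\end{lem}

\begin{proof}
We may assume that neither contains the other. Let $B,B'$ be the supports on a common model. Since $B\cup B'$ is connected, some component of $B$ not contained in $B'$ meets $B'$. This gives an exit of $\cX'$ that is not an exit of the union. In the same way, one exit of $\cX$ is lost. Every exit of the union is an exit of $\cX$ or of $\cX'$, so at most two remain.
\end{proof}

\subsection{Proof of Theorem \ref{groups}}
Let $\cX_0=\cX(E_p+E_q)$, with $p,q$ as in Lemma \ref{two}. It is a big region contained in $\cN$, with at most two exits. By the Hodge index theorem, its support meets that of each of its translates. Enumerate $\Gamma=\{\gamma_0=\mathrm{id},\gamma_1,\dots\}$ and put
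$$\cX_j=\bigcup_{i\leq j}\gamma_{i*}\cX_0,\qquad\cW=\bigcup_j\cX_j .$$
By Lemma \ref{union}, each $\cX_j\subset\cN$ is a big region with at most two exits. The set $\cW$ is invariant, so if $\cW=\cX_j$ for some $j$, Lemma \ref{affine} proves the theorem. Suppose that this is not the case.

Fix a model $Y$. By Lemma \ref{null}, for large $j$ the region $\cX_j$ contains all the curves of $Y$ that lie in $\cW$. For $l>j$, let $B_j\subset B_l$ be the supports of $\cX_j$ and $\cX_l$ on a model dominating $Y$. Each connected component of $\overline{B_l\setminus B_j}$ is contracted to a point of $Y$. It also meets $B_j$, so it contains the curve of an exit of $\cX_j$. Hence the centers on $Y$ of the primes of $\cW\setminus\cX_j$ form a set of one or two points. This set decreases with $j$; let $Z_Y$ be its eventual value.

If $Y'$ dominates $Y$, then $Z_{Y'}$ maps onto $Z_Y$. So $Z=\varprojlim Z_Y$ has one or two elements. The group $\Gamma$ acts on $Z$, because the sequences $(\gamma_*\cX_j)$ and $(\cX_j)$ are cofinal in each other. An element $z\in Z$ determines an infinite chain $z_1<z_2<\cdots$ of consecutive points of $\cB$. If $\gamma$ fixes $z$, there is $s_z(\gamma)\in\mathbb Z$ with $\gamma(z_i)=z_{i+s_z(\gamma)}$ for large $i$, and $s_z$ is a homomorphism.

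The subgroup fixing $Z$ pointwise is non-elementary, so by ping-pong it contains a loxodromic commutator $g$. For $i$ large, $g$ fixes $z_i$ for each $z\in Z$, and so it preserves
$$\cX'=\cW\cup\bigcup_{z\in Z}\cX(E_{z_i}).$$
For large $j$, we have $\cX'=\cX_j\cup\bigcup_z\cX(E_{z_i})$, and each $\cX(E_{z_i})$ meets $\cX_j$. So $\cX'$ is a big region. By Lemma \ref{affine}, $g$ is an automorphism of a normal affine surface, and it fixes the prime at infinity $\ord_{z_i}$. This contradicts Lemma \ref{nofixed}. \qed

\section{Convergence of pullbacks of currents}\label{s6}

\subsection{Volume estimates}
We work over $\mathbb C$ again. Integrals over $\PP$ are taken against $\kappa^2$. Let $\cU$ be the set of $\kappa$-psh functions of mean zero, and put $H=1+h$.

\begin{lem}\label{entropy}
There are a universal constant $C\geq1$ and constants $c_g\geq0$ such that, for all $f,g\in\Bir(\PP)$ and $u\in\cU$:
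\begin{enumerate}
\item $\|u\circ f\|_{L^1}\leq CH(f)$;
\item $H(gf)\leq C\deg(g)H(f)+h(g)$;
\item $H(gf)\leq2K(g)H(f)+c_g$.
\end{enumerate}
\end{lem}

\begin{proof}
Jensen's inequality and a change of variables give
\begin{equation}\label{jensen}
\int\psi\circ f=h(f)+\int\log\big(e^{\psi\circ f}\Jac f\big)\leq h(f)+\log\int e^\psi .
\end{equation}
By Skoda's uniform integrability theorem \cite[Theorem 8.11]{GZ}, there is $a>0$ with $\sup_{\cU}\int e^{a|u|}<\infty$. Taking $\psi=a|u|$ proves (1).

By the chain rule, $h(gf)=h(f)-\int(\log\Jac g)\circ f$. If $G$ is a homogeneous lift of $g$ of degree $d=\deg g$, then $\Jac g$ is a constant multiple of $|\det DG|^2\|z\|^6/\|G\|^6$. So $\log\Jac g=-h(g)+6d(u-u')$ with $u,u'\in\cU$, and (2) follows from (1).

For (3), take $\psi=-K(g)^{-1}\log\Jac g$ in \eqref{jensen}. We only need $e^\psi$ to be integrable. On a resolution as in \eqref{Kmax}, let $x_i$ be a local equation of $C_i$, and put $A_i=A(C_i)$ and $A_i'=A(g_*C_i)$. The volume form has density comparable to $\prod|x_i|^{2A_i-2}$, and $\Jac g$ is comparable to $\prod|x_i|^{2(A_i'-A_i)}$. Integrability follows from $A_i-(A_i'-A_i)/K(g)>0$.
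\end{proof}

\begin{prop}\label{growth}
Almost surely, $H(F_n)\leq e^{\chi n+o(n)}$.
\end{prop}

\begin{proof}
Fix $\epsilon>0$, and choose $N$ with $\mathbf E\log(2K(F_N))<N(\chi+\epsilon)$. Given a finite set $\Phi\subset\Gamma_\mu$, let $(B(g),c'(g))$ be $(2K(g),c_g)$ if $g\in\Phi$, and $(C\deg g,h(g))$ otherwise. For $\Phi$ large, $\mathbf E\log B(F_N)<N(\chi+\epsilon)$. By \eqref{moment} and Lemma \ref{entropy}(2), $\log^+c'(F_N)$ is integrable. With $g_i=F_N\circ\sigma^{(i-1)N}$, induction gives
$$H(F_{jN})\leq\Big(1+\sum_{i=1}^jc'(g_i)\Big)\prod_{i=1}^jB(g_i).$$
The first factor is $e^{o(j)}$ by Borel--Cantelli. The product is eventually at most $e^{jN(\chi+\epsilon)}$ by the law of large numbers. By Lemma \ref{entropy}(2), the remaining steps, fewer than $N$, cost a subexponential factor.
\end{proof}

\subsection{Potentials}

\begin{prop}\label{convergence}
If $\chi<\ell$, then almost surely there is a positive closed current $T_\omega$ of mass one satisfying \eqref{rate}.
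\end{prop}

\begin{proof}
To a Cartier class $\alpha=aL+\sum_{\cB}\alpha_pe_p$, associate the Cartier current $R(\alpha)=a\kappa+\sum\alpha_pE_p$. For $g\in\Bir(\PP)$, the currents $g^*R(\alpha)$ and $R(g^*\alpha)$ have the same class. By \eqref{pushpull},
$$g^*R(\alpha)=R(g^*\alpha)+dd^c\psi_g(\alpha)$$
for a unique function $\psi_g(\alpha)$ of mean zero on $\PP$, which is linear in $\alpha$. The realizations on $\PP$ of $g^*\kappa$ and $g^*E_p$ are positive, with masses $\deg g$ and $\langle e_p,g_*L\rangle$. By \eqref{noether} and Cauchy--Schwarz, $\psi_g(\alpha)$ is a linear combination of elements of $\cU$ whose coefficients have absolute sum at most $2\deg(g)\|\alpha\|$. Hence, for all $f$,
\begin{equation}\label{psi}
\|\psi_g(\alpha)\circ f\|_{L^1}\leq2C\deg(g)\,\|\alpha\|\,H(f).
\end{equation}

The classes $F_{k*}\theta_n$, $0\leq k\leq n$, go from $\theta_n$ to $L/d_n$, and $f_k^*$ maps the $k$-th to the previous one. Telescoping, we get on $\PP$
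$$\frac{F_n^*\kappa}{d_n}=\kappa+dd^cu_n,\qquad u_n=\sum_{k=1}^n\psi_{f_k}(F_{k*}\theta_n)\circ F_{k-1}.$$
Therefore
$$u_{n+1}-u_n=\frac{\psi_{f_{n+1}}(L)\circ F_n}{d_{n+1}}+\sum_{k=1}^n\psi_{f_k}\big(F_{k*}(\theta_{n+1}-\theta_n)\big)\circ F_{k-1}.$$
By \eqref{psi}, Lemma \ref{classes} and Proposition \ref{growth}, this has $L^1$ norm at most $e^{(\chi-\ell)n+o(n)}$. So $u_n$ converges at that rate to a function $u_\infty$, and we set $T_\omega=\kappa+dd^cu_\infty$.

Finally, write $S=\kappa+dd^cu$ with $u\in\cU$. Then $F_n^*S-F_n^*\kappa=dd^c(u\circ F_n)$, and Lemma \ref{entropy}(1) gives $d_n^{-1}\|u\circ F_n\|_{L^1}\leq e^{(\chi-\ell)n+o(n)}$ uniformly in $u$.
\end{proof}

\subsection{Limit currents charge no curve}\label{s6.3}

\begin{prop}\label{diffuse}
If $\chi<\ell$, then almost surely $T_\omega$ charges no curve, and its strict transforms on all models form a Weil current of class $\theta^+$.
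\end{prop}

\begin{proof}
Let $T$ be a positive Weil current with nef class $\alpha$. For a prime $w=\ord_C$ on a model $Y$ dominating $\PP$, let $w(T)$ be the coefficient of $C$ in the Siu decomposition of $T_Y$. It does not depend on $Y$. We claim that
$$w(T)\leq A(w)\langle\alpha,L\rangle .$$
Indeed, $\langle\alpha,L\rangle L-\alpha_Y$ is effective and $\alpha_Y-w(T)[C]$ is pseudoeffective. So for $\epsilon>0$, the class $(\langle\alpha,L\rangle+\epsilon)L-w(T)[C]$ is big, hence effective. By \eqref{pushpull}, there is an effective $\mathbb R$-divisor $D$ on $\PP$ of degree $\langle\alpha,L\rangle+\epsilon$ with $w(D)\geq w(T)$. Lemma \ref{izumi} gives the claim.

The Cartier currents $d_n^{-1}F_n^*\kappa$ have bounded mass on each model. By Tychonoff's theorem they have a cluster value $T$, which is a positive Weil current of class $\theta^+$ with $T_{\PP}=T_\omega$. For every prime $w$, the claim and Lemma \ref{classes} give
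$$w(T)=(F_{n*}w)(F_{n*}T)\leq K(F_n)A(w)\langle\theta^+,F_n^*L\rangle\longrightarrow0 .$$
So $T$ charges no curve in any model, and each $T_Y$ is the strict transform of $T_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Theorem \ref{rigidity} gives (1)$\Rightarrow$(3), and (3)$\Rightarrow$(2) is clear. Propositions \ref{convergence} and \ref{diffuse} show that (3) implies (4) and \eqref{rate}. By Lemma \ref{obstruction}, each of (2) and (4) implies (1). Property (E2) follows as in \cite{N1}: the current $T_\omega$ determines $\theta^+$, whose law has no atoms.
\end{proof}

\subsection{Elementary groups}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $\Gamma=\Gamma_\mu$ is non-elementary, combine Theorems \ref{thmB} and \ref{groups}. Suppose that $\Gamma$ is elementary and that (E1) holds. We show that (E2) fails.

A finitely generated elementary subgroup of $\Bir(\PP)$ has bounded degree, or is conjugate to a group of automorphisms of $(\mathbb C^*)^2$, or is virtually cyclic, or preserves a fibration (see \cite[Section 6]{Ca} and \cite{Ur}). The first case is excluded, since limits of curves of bounded degree are curves. The second is excluded by Lemma \ref{obstruction}, with $D$ the toric boundary.

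The group $\Gamma$ acts, by normalized strict transform, on the positive closed currents of mass one that charge no curve. Property (E1) gives $T_\omega=f_1^{-1}\cdot T_{\sigma\omega}$. If $\Gamma$ is virtually cyclic, its bounded harmonic functions are constant, so $T_\omega$ is almost surely constant.

Suppose that $\Gamma$ preserves a fibration $\pi:Y\to\mathbb P^1$ with connected fibers. The class of a fiber is invariant, and $d_n\to\infty$ by (E1). So the limits of $d_n^{-1}F_n^*\kappa$ on $Y$ have zero intersection with that class. Hence $T_\omega$ is proportional to $\pi^*m_\omega$ for a non-atomic probability measure $m_\omega$ on $\mathbb P^1$, and $m_\omega=f_1^{-1}\cdot m_{\sigma\omega}$.

A measurable map $x$ with $x_\omega=f_1^{-1}\cdot x_{\sigma\omega}$, taking values in a separable metric space on which $\Gamma$ acts isometrically, is almost surely constant. Indeed, let $\omega,\omega'$ share $f_1,\dots,f_n$ and be independent afterwards. The law of the distance from $x_\omega$ to $x_{\omega'}$ does not depend on $n$, and it tends to the Dirac mass at zero.

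Apply this first to the conformal barycenter of $m_\omega$ in hyperbolic $3$-space \cite{DE}. It shows that $\Gamma$ acts on $\mathbb P^1$ by isometries of a round metric. Apply it again to $m_\omega$, with the Wasserstein distance. We find that $T_\omega$ is almost surely constant.
\end{proof}

\subsection{Further results}

\begin{proof}[Proof of Corollary \ref{corC}]
Fix a large integer $N$. Given $(g,g')$, put $a=g^N$ and $b=g'^N$, and impose the following conditions:
\begin{itemize}
\item $\deg a=d^N$ and $\deg b=d'^N$;
\item $\deg(st)=\deg(s)\deg(t)$ for every reduced word $st$ of length two in $a^{\pm1},b^{\pm1}$;
\item the base points of $a^{-1}$ are proper, or equivalently the Jacobian polynomial of $a$ is reduced.
\end{itemize}
These conditions are constructible, and they hold on a Zariski dense set by \cite[Theorem 5.1]{N1}. So they hold on a dense open set $V$.

A reduced word $s_1\cdots s_n$ in $a^{\pm1},b^{\pm1}$ defines a broken geodesic in $\mathbb H$ starting at $L$. Its segments have length at least $N\log2$, and its consecutive Gromov products are at most $\log2$. By the local-to-global principle, for $N$ large its endpoints are at distance at least $n(N\log2-C')$, with $C'$ universal. So, for $N$ large, $a$ and $b$ are loxodromic with no common fixed point, and $\deg a^n\geq3^n$. By Lemma \ref{height}, $K(a^n)\leq2^n$. Thus condition (2) of Theorem \ref{thmB} holds.
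\end{proof}

\begin{proof}[Proof of Proposition \ref{propD}]
Let $\zeta$ have modulus one and not be a root of unity. Put
$$g(x,y)=(x^2-y,\,x),\qquad s(x,y)=(x,\,\zeta y+x).$$
The maps $g$ and $sg$ are loxodromic. Each of their fixed classes in $\partial\mathbb H$ has a single proper base point, on the line at infinity. The slopes $y/x$ of these points are $\infty,0$ for $g$, and $\infty,1$ for $sg$. From $gsg^{-1}=((1-\zeta)y^2+\zeta x-y,\,y)$ we get $\deg((sg)^ng^{-n})=2^{2n-3}$ for $n\geq2$. So the two classes of slope $\infty$ have intersection $1/8$ and are distinct. Hence $g$ and $s$ generate a non-elementary semigroup.

The map $s$ acts on slopes by the rotation $t\mapsto\zeta t+1$, with center $t_*=1/(1-\zeta)$. The orbit $(t_j)_{j\geq0}$ of $0$ is dense in a circle $\Lambda$. Let $G_n=(x_n,y_n)$ be the left product of $n$ letters chosen uniformly in $\{g,s\}$, and let $r_n$ count the letters $g$. If the most recent $g$ is followed by exactly $j$ letters $s$, we say that $n$ has type $j$. In that case
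$$y_n=t_jx_n+\zeta^jx_{n-j-1}.$$
For $\rho$ large, both maps send $W=\{|x|>\rho,\ |y/x-t_*|<|t_*|+1\}$ into itself, and $|x|^2/2\leq|x^2-y|\leq2|x|^2$ on $W$. So on $W$, the functions $2^{-r_n}\log|x_n|$ almost surely converge uniformly to a function $u=\log|x|+O(1)$.

Choose $N_j$ such that some $n\leq N_j$ has type $j$ with probability at least $1-2^{-j}$. By Baire's theorem, there is $q\in\Lambda\setminus\{t_j:j\geq0\}$ with $|q-t_j|<(2j)^{-2^{N_j}}$ for all $j$ in an infinite set $J$. Put
$$\Phi(x,y)=\big(y-qx,\ x+(y-qx)^2\big),$$
and let $\mu$ be uniform on $\{\Phi g\Phi^{-1},\Phi s\Phi^{-1}\}$. Then $F_n=\Phi G_n\Phi^{-1}$ has degree $d_n=4\cdot2^{r_n}$ as soon as $r_n\geq1$. If $d_n^{-1}F_n^*\kappa$ converges, then the psh functions
$$U_n=\frac1{2d_n}\log\big(1+\|\Phi(x_n,y_n)\|^2\big)$$
converge in $L^1_{\mathrm{loc}}(\mathbb C^2)$ up to additive constants.

Along times of type $0$, $|y_n-qx_n|$ is comparable to $|x_n|$ on $W$, so $U_n\to u/2$ there. On the other hand, almost surely, for every large $j\in J$ some $n\leq N_j$ has type $j$. On $W\cap\{|x|\leq j\}$ we then have $|q-t_j||x_n|\leq1$, so $|y_n-qx_n|\leq1+\sqrt{2|x_n|}$ and $0\leq U_n\leq u/4+o(1)$. A limit along these times lies between $0$ and $u/4$ on $W$. Since $u$ is unbounded, it cannot differ from $u/2$ by a constant.
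\end{proof}

\end{document}
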